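\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Localizing injective modules over valuation rings]{A direct proof of the localization theorem for injective modules over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Couchot's theorem on localizations of injective and fp-injective modules over a valuation ring, zerodivisors being allowed. It is shown that a localization of an injective module satisfies Baer's criterion for all ideals as soon as it does so for principal ideals. The rest is a computation with annihilators.
\end{abstract}
\maketitle

Localization preserves injective modules over a noetherian ring. Dade \cite{Dad} showed that it need not do so over other commutative rings. A ring whose ideals form a chain can already give a counterexample.

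\begin{example}\label{E:dual}
\textnormal{Let $D$ be a discrete valuation domain with fraction field $K\ne D$, and let $R=D+\varepsilon K$, where $\varepsilon^2=0$. The ideals of $R$ form a chain, and its zerodivisors form the prime ideal $Z=\varepsilon K$. The $R$-module $E=\mathrm{Hom}_D(R,K/D)$ is injective, while $E_Z\cong\mathrm{Hom}_D(Z,K/D)$ is nonzero and killed by $Z$. Hence there are nonzero homomorphisms from $R\varepsilon\cong R/Z$ to $E_Z$, and none of them extends to $R$.}
\end{example}

Couchot \cite[Theorem 3]{Cou06} determined exactly when such a failure occurs. Our purpose is to give a simpler proof of his result:

\begin{theorem}\label{T:main}
Let $Z$ be the prime ideal of zerodivisors of a valuation ring $R$, and let $E$ be an injective (respectively fp-injective) $R$-module.
\begin{enumerate}
\item If $J$ is a prime ideal other than $Z$, then $E_J$ is injective (respectively fp-injective).
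\item The module $E_Z$ is injective (respectively fp-injective) if and only if at least one of $E$ and $Z$ is flat.
\end{enumerate}
\end{theorem}

The proof in \cite{Cou06} is the only earlier one that we know; the sequel \cite{Cou09} applies the theorem without reproving it. For $J\subsetneq Z$, that proof passes to a quotient $R/rR$ and shows that the tensor product of a uniserial module with a flat pure-injective module is pure-injective (see also \cite{Cou04}). This rests on Warfield's compactness criterion \cite{War69}. A separate homological argument treats $J\supsetneq Z$. Results of \cite{Cou82,Cou03} on coherent rings, and on rings whose injective modules are flat, are needed as well.

Here all of this is replaced by direct arguments. The main point is that $J$ kills the kernel of $E\to E_J$. Lifts to $E$ that agree only modulo this kernel therefore agree exactly after multiplication by $J$, and can be glued. This gives Proposition~\ref{P:glue}, which treats all primes at once.

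Several ingredients go back to Couchot. Lemma~\ref{L:ann} is a special case of \cite[Lemma 2]{Cou03}, and Lemma~\ref{L:Z} is a variant of an argument in the proof of \cite[Theorem 10]{Cou03}. The case distinction in Proposition~\ref{P:glue} has a counterpart in \cite{Cou06}, and so does the idea of proving the necessity in (2) by showing that $E\to E_Z$ is one-to-one. We prove all that we use, apart from Baer's criterion and the ideal criterion for flatness.

\bigskip
Rings are commutative with $1\ne0$. A \textbf{valuation ring} is a ring in which, of any two elements, one divides the other. We write $(0:x)$ for the annihilator of $x$ in the ring. An $R$-module $M$ is \textbf{divisible} if $(0:a)x=0$ implies $x\in aM$, for all $a\in R$ and $x\in M$. Equivalently, $\mathrm{Ext}^1_R(R/Ra,M)=0$ for all $a$. It is \textbf{fp-injective} if $\mathrm{Ext}^1_R(-,M)$ vanishes on finitely presented modules. Localizations are regarded as $R$-modules; as usual, it makes no difference whether their injectivity or fp-injectivity is tested over $R$ or over the localized ring.

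From now on $R$ is a valuation ring and $Z$ is its ideal of zerodivisors. Every matrix over $R$ has an entry dividing all the others, so it can be diagonalized by elementary operations. Thus finitely presented modules are direct sums of modules $R/Ra$, and \emph{fp-injective means the same as divisible} (cf.\ \cite{War70}).

By \textbf{Baer's criterion}, $M$ is injective if and only if every homomorphism from an ideal to $M$ is multiplication by an element of $M$. By the \textbf{flatness criterion}, $M$ is flat if and only if $A\otimes_RM\to M$ is one-to-one for every finitely generated ideal $A$. These ideals are principal, so $M$ is flat if and only if
\begin{equation}\label{Eq:flat}
ax=0\ \Longrightarrow\ x\in(0:a)M\qquad(a\in R,\ x\in M).
\end{equation}
Since $(0:a)\subseteq Z$ for $a\ne0$, we get in particular
\begin{equation}\label{Eq:Z}
Z\text{ is flat}\iff (0:a)=Z(0:a)\text{ for every }a\ne0.
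\end{equation}

\bigskip
We begin with two short lemmas.

\begin{lemma}\label{L:ann}
If $a,b\in R$ and $ab\ne0$, then $(0:b)=a(0:ab)$. In particular $(0:b)\subseteq Ra$.
\end{lemma}
\textbf{Proof.} An element of $(0:b)$ cannot divide $a$, so it has the form $ar$. And $ar\in(0:b)$ exactly when $r\in(0:ab)$. \qed

\begin{lemma}\label{L:lift}
Let $J$ be a prime ideal, $E$ a module and $T$ the kernel of $E\to E_J$.
\begin{enumerate}
\item $JT=0$.
\item If $E$ is divisible and $a/1\ne0$ in $R_J$, then every element of $E_J$ killed by $a$ has the form $y/1$ with $y\in E$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$. Each element of $T$ is killed by some $s\notin J$, and $J\subseteq Rs$.

$(2)$. If $a(x/t)=0$, then $sax=0$ for some $s\notin J$. As $a/1\ne0$ we have $sat\ne0$, so $(0:t)\subseteq Rsa$ by Lemma~\ref{L:ann}. Hence $(0:t)x=0$ and $x\in tE$. \qed

\begin{proposition}\label{P:glue}
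Let $J$ be a prime ideal and $E$ an injective module. If $E_J$ is divisible, then it is injective.
\end{proposition}
\textbf{Proof.} Let $A$ be an ideal and $f:A\to E_J$ a nonzero homomorphism. For each $a\in A$, divisibility gives $x_a\in E_J$ with $f(a)=ax_a$.

Suppose that there is $a\in A\setminus JA$. For $b\in A$, either $b\in Ra$, or $a=sb$ with $s\notin J$. Since such an $s$ acts bijectively on $E_J$, we have $f(b)=bx_a$ in both cases.

Suppose now that $A=JA$. Fix $a\in A$ with $ax_a\ne0$, and let $B$ be the set of divisors of $a$ in $A$. For $b\in B$ we have $ax_b=f(a)=ax_a$, so Lemma~\ref{L:lift}(2) gives $y_b\in E$ with
\[x_b=x_a+y_b/1.\]
If $b,c\in B$ and $b\in Rc$, then $bx_b=f(b)=bx_c$. Thus $b(y_b-y_c)$ vanishes in $E_J$, and $Jb(y_b-y_c)=0$ by Lemma~\ref{L:lift}(1). This says that the homomorphisms
\[Jb\longrightarrow E,\qquad r\longmapsto ry_b\qquad(b\in B)\]
are compatible. Their domains form a chain with union $JA=A$, so they define a homomorphism $A\to E$. Since $E$ is injective, it is multiplication by some $y\in E$. For $r\in A$, choose $b\in B$ with $r\in Jb$; then $f(r)=rx_b=r(x_a+y/1)$. Baer's criterion completes the proof. \qed

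\begin{proposition}\label{P:div}
Let $J$ be a prime ideal and $E$ a divisible module. If $J\ne Z$, or if $Z$ is flat, then $E_J$ is divisible.
\end{proposition}
\textbf{Proof.} Let $T$ be the kernel of $E\to E_J$, and suppose that $(0:a)$ kills $x/t\in E_J$, that is, $(0:a)x\subseteq T$. It suffices to find $s\notin J$ with $s(0:a)x=0$, for then $sx\in aE$ and $x/t\in aE_J$. If $a/1=0$, then $(0:a)\not\subseteq J$, so $x\in T$ and such an $s$ exists. Assume that $a/1\ne0$.

Let $Z\subseteq J$. Then $(0:a)=J(0:a)$. For $J=Z$ this is \eqref{Eq:Z}; otherwise take $c\in J\setminus Z$, and Lemma~\ref{L:ann} gives $(0:a)=c(0:ca)=c(0:a)$. Hence $(0:a)x\subseteq JT=0$, and $s=1$ will do.

Let $J\subsetneq Z$, and take $c\in Z\setminus J$. Since $ac\ne0$, the nonzero ideal $(0:c)$ lies in $Ra$. So there is $v$ with $av\ne0$ and $cav=0$. Then $(0:a)\subseteq Rv$ and $cvx\in T$. Choose $u\notin J$ with $ucvx=0$, and take $s=uc$. \qed

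\bigskip
The last lemma serves only for the necessity in Theorem~\ref{T:main}(2).

\begin{lemma}\label{L:Z}
If $Z$ is not flat, then $(0:b)\ne Z(0:b)$ for every nonzero $b\in Z$.
\end{lemma}
\textbf{Proof.} Put $N(b)=(0:b)/Z(0:b)$. Let $b\in Z$ and $cb\ne0$. By Lemma~\ref{L:ann}, multiplication by $c$ maps $(0:cb)$ onto $(0:b)$, with kernel $(0:c)=b(0:cb)\subseteq Z(0:cb)$. Therefore $N(cb)\cong N(b)$. So the modules $N(b)$, for $0\ne b\in Z$, are all isomorphic, and by \eqref{Eq:Z} one of them is nonzero. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:main}}

Under either hypothesis $E$ is divisible. Propositions~\ref{P:div} and~\ref{P:glue} give (1), and also the sufficiency in (2) when $Z$ is flat. Every $s\notin Z$ satisfies $sE=E$, so the map $E\to E_Z$ is onto; let $T$ be its kernel. If $E$ is flat, then $T=0$ by \eqref{Eq:flat}, and $E_Z\cong E$. This settles the sufficiency.

Conversely, assume that $E_Z$ is divisible and that $Z$ is not flat; in particular $Z\ne0$. We must prove that $E$ is flat. Let $b$ be any nonzero element of $Z$. By Lemma~\ref{L:Z} we can choose
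\[v\in(0:b)\setminus Z(0:b).\]
Note that $0\ne v\in Z$.

We first show that $T=0$. Let $x\in T$. As $(0:v)x\subseteq ZT=0$, we have $x=vy$ for some $y\in E$. If $w\in(0:b)$, then either $w\in Rv$, or $v=sw$ with $s\notin Z$; in both cases $wy\in T$. Thus $(0:b)$ kills $y/1$, whence $y/1\in bE_Z$. So $y-bz\in T$ for some $z\in E$, and $x=v(y-bz)\in ZT=0$.

Next let $x\in E$ with $bx=0$, and let $w\in(0:v)$. If $w\in Rb$, then $wx=0$. Otherwise $b=cw$ for some $c$, and $v\in(0:w)=c(0:b)$ by Lemma~\ref{L:ann}. The choice of $v$ forces $c\notin Z$, so $cwx=0$ gives $wx\in T=0$. Hence $(0:v)x=0$, and $x\in vE\subseteq(0:b)E$.

This proves \eqref{Eq:flat} for $E$ and every nonzero element of $Z$. The condition is trivial for $0$, and it holds for the elements outside $Z$ because $T=0$. Therefore $E$ is flat. \qed

\bigskip
We end with the special case that is used for h-local Pr\"ufer domains in \cite[Corollary 8]{Cou06} and for Pr\"ufer domains of finite character in \cite{Cou09}.

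\begin{corollary}\label{C:domain}
Over a valuation domain, $S^{-1}E$ is injective whenever $E$ is injective and $S$ is a multiplicative set.
\end{corollary}
\textbf{Proof.} We may assume that $0\notin S$. The elements dividing no member of $S$ form a prime ideal $J$, and $S^{-1}E\cong E_J$. Since $Z=0$ is flat, Theorem~\ref{T:main} applies. \qed

\end{document}
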